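\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\ve{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Homogenization of nonlocal spectral problems\\ without eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piatnitski and Rybalko proved that the bottom of the spectrum of a locally periodic convolution type operator has a limit determined by an effective Hamilton--Jacobi equation. We give a short proof of their theorem under the same hypotheses. It works with positive supersolutions only, and requires neither spectral theory nor Sobolev estimates.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$ be a bounded domain with $C^1$ boundary. The subject of this note is the limit, as $\ve\to0$, of the bottom point $\lambda_\ve$ of the spectrum of the operator
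\begin{equation}\label{operator}
\mathcal L_\ve v=-\mathcal K_\ve v+a\Bigl(x,\frac x\ve\Bigr)v,\qquad
\mathcal K_\ve v(x)=\frac1{\ve^d}\int_\Omega J\Bigl(\frac{x-y}\ve\Bigr)\kappa\Bigl(x,y,\frac x\ve,\frac y\ve\Bigr)v(y)\,dy,
\end{equation}
where $\kappa$ and $a$ are periodic in the fast variables. Such operators describe a population that disperses by short jumps in a finely structured habitat with hostile surroundings, and the sign of $\lambda_\ve$ decides whether the population persists \cite{Cov2010}.

Piatnitski and Rybalko \cite{PR2024} identified the limit of $\lambda_\ve$ through an additive eigenvalue problem for a Hamilton--Jacobi equation, having earlier treated differential operators in \cite{PR2016}. Symmetric kernels without microstructure are studied in \cite{BCV2016}, and finer asymptotics for them are obtained in \cite{RR2026}. A Hamilton--Jacobi limit for periodic cooperative systems, with coefficients depending on the slow variable only, appears in \cite{VX2026}. For the general operator \eqref{operator}, the only proof we know of is the one in \cite{PR2024}.

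That proof writes the principal eigenfunction as $e^{-W_\ve/\ve}$. It bounds $W_\ve$ by means of $L^{d+1}$ estimates, the Poincar\'e and Morrey inequalities, and an additional argument at a maximum point, which may lie on the boundary. It then takes a half-relaxed limit \cite{BP1987} and applies the perturbed test function method \cite{Eva1989}, with correctors given by the principal eigenfunctions of cell problems. Since neither kind of eigenfunction need exist, the result is first proved under extra assumptions, which are then removed by deforming $a$.

Two observations make all of these steps unnecessary. First, if \emph{any} positive supersolution is mollified \emph{before} the logarithm is taken, then the resulting function $W_\ve$ has a bounded gradient (Lemma~\ref{gradient}). Second, no corrector has to be found in advance. We blow up the supersolution at the point where a test function touches, and take the infimum of the integer translates of the limit. This produces a supersolution of the cell problem (Lemma~\ref{periodic}), which is all that the definition of the effective Hamiltonian asks for.

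From \cite{PR2024} we keep the overall plan, namely a test function for the lower bound and a viscosity subsolution for the upper bound, as well as the idea of averaging at scale $\ve$. None of the lemmas of that paper is used. The devices added here also have antecedents. Inequality \eqref{harnack} is an elementary weak Harnack inequality, cf.\ \cite{Cov2012}. The passage from positive solutions of a periodic equation to products of an exponential and a periodic function goes back to Agmon \cite{Agm1984}. Taking the envelope of translates is a familiar trick for Hamilton--Jacobi equations, and blow-up is an established tool in variational homogenization \cite{BMS2008}. Our contribution is their combination into a proof of the main theorem of \cite{PR2024}. The two-term expansion for purely periodic media, which is a separate result of that paper, is not discussed.

Section~\ref{Setup} contains the hypotheses and the theorem. Section~\ref{Per} deals with the periodic operator obtained by freezing the slow variable, and the theorem is proved in Section~\ref{Loc}. For completeness, Section~\ref{Eff} verifies the standard properties of the effective problem, which are quoted without proof in \cite{PR2024}.

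\section{Problem setup. The convergence theorem}\label{Setup}

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$; functions on $\mathbb T^d$ are regarded as periodic functions on $\mathbb R^d$. The hypotheses are
\begin{gather}
J\in C(\mathbb R^d),\quad J(0)>0,\quad 0\le J(z)\le Ce^{-|z|^{1+\beta}}\quad\text{for some }C,\beta>0,\label{hypJ}\\
\kappa\in C(\overline\Omega\times\overline\Omega\times\mathbb T^d\times\mathbb T^d),\quad\kappa>0,\quad a\in C(\overline\Omega\times\mathbb T^d).\label{hypk}
\end{gather}
Following \cite{Cov2010,PR2024}, we define
\begin{equation}\label{deflambda}
\lambda_\ve=\sup\bigl\{\lambda\ \big|\ \exists\,v\in C(\overline\Omega),\ v>0,\ \ \mathcal K_\ve v\le\bigl(a(x,x/\ve)-\lambda\bigr)v\ \text{ in }\Omega\bigr\}.
\end{equation}
This number is the point of the spectrum of $\mathcal L_\ve$ with the least real part \cite[Theorem~2.2]{LCW2017}, but we shall use only the definition. For $p\in\mathbb R^d$ and $x\in\overline\Omega$ put
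\[
T_{p,x}\varphi(\xi)=\int_{\mathbb R^d}J(z)e^{p\cdot z}\kappa(x,x,\xi,\xi-z)\varphi(\xi-z)\,dz .
\]
The effective Hamiltonian is
\begin{equation}\label{defH}
H(p,x)=\sup\bigl\{\lambda\ \big|\ \exists\,\varphi\in C(\mathbb T^d),\ \varphi>0,\ \ T_{p,x}\varphi\le\bigl(a(x,\cdot)-\lambda\bigr)\varphi\ \text{ on }\mathbb T^d\bigr\}.
\end{equation}
It is continuous, concave in $p$, and tends to $-\infty$ as $|p|\to\infty$ uniformly in $x$ (see Section~\ref{Eff}). For such Hamiltonians there is exactly one number $\Lambda$, the additive eigenvalue, for which the problem
\begin{equation}\label{HJ}
-H(\nabla W,x)=\Lambda\ \text{ in }\Omega,\qquad -H(\nabla W,x)\ge\Lambda\ \text{ on }\partial\Omega
\end{equation}
has a viscosity solution $W\in C(\overline\Omega)$, see \cite{CDL1990,Mit2008}. Explicitly, \eqref{HJ} requires two things of every $\Phi\in C^1(\mathbb R^d)$. The inequality $-H(\nabla\Phi(x),x)\le\Lambda$ holds at local maximum points $x\in\Omega$ of $W-\Phi$ (the subsolution property, for which strict maxima suffice). The reverse inequality holds at local minimum points $x\in\overline\Omega$ of $W-\Phi$ relative to $\overline\Omega$.

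\begin{thm}[{\cite[Theorem 2.1]{PR2024}}]\label{main}
Under conditions \eqref{hypJ} and \eqref{hypk}, $\lambda_\ve\to-\Lambda$ as $\ve\to0$.
\end{thm}

We use $\Lambda$ through the same two classical characterizations as \cite{PR2024}. They concern the limit equation only.

\begin{prop}\label{classical}
{\rm(i)} If $\lambda<-\Lambda$, then there is a compactly supported $\Phi\in C^1(\mathbb R^d)$ such that $H(\nabla\Phi(x),x)>\lambda$ on $\overline\Omega$.

{\rm(ii)} If $-H(\nabla W,x)\le-\lambda$ has a viscosity subsolution $W\in C(\Omega)$, then $\lambda\le-\Lambda$.
\end{prop}

Below, $B_r(x)$ denotes an open ball and $B_r=B_r(0)$. The letters $c$ and $C$ stand for positive constants independent of $\ve$.

\section{Periodic case: supersolutions in the whole space}\label{Per}

In this section the slow variable is frozen. We show that, to bound $H$ from below, one may use supersolutions that are neither periodic nor continuous. The operator $T_{p,x}$ is applied to measurable functions with values in $[0,\infty]$, with the convention $0\cdot\infty=0$.

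\begin{lem}\label{periodic}
Let $x\in\overline\Omega$, $p\in\mathbb R^d$ and $\lambda<\min_\xi a(x,\xi)$. Suppose that a locally integrable function $u\colon\mathbb R^d\to[0,\infty]$ satisfies, for some $c>0$ and all $\xi\in\mathbb R^d$,
\begin{equation}\label{frozen}
T_{0,x}u(\xi)\le\bigl(a(x,\xi)-\lambda\bigr)u(\xi),\qquad u(\xi)\ge ce^{-p\cdot\xi}.
\end{equation}
Then $H(p,x)\ge\lambda$.
\end{lem}

\begin{proof}
Write $T=T_{p,x}$ and $b=a(x,\cdot)-\lambda>0$. The function $f(\xi)=e^{p\cdot\xi}u(\xi)$ satisfies $Tf\le bf$ and $f\ge c$. By periodicity of the coefficients, so does $f(\cdot+k)$ for each $k\in\mathbb Z^d$. Set
\[
g(\xi)=\inf_{k\in\mathbb Z^d}f(\xi+k).
\]
Then $g$ is periodic and $c\le g\le f$, so that $g\in L^1(\mathbb T^d)$. Since $Tg\le T[f(\cdot+k)]\le bf(\cdot+k)$ for every $k$, we have $Tg\le bg$.

On periodic functions $T$ acts as the integral operator on $\mathbb T^d$ with kernel
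\[
\kappa(x,x,\xi,\eta)\sum_{k\in\mathbb Z^d}J(\xi-\eta-k)e^{p\cdot(\xi-\eta-k)},
\]
which is continuous by \eqref{hypJ}. Hence $\varphi=Tg/b$ is continuous, periodic and positive. Moreover $\varphi\le g$, and therefore $T\varphi\le Tg=b\varphi$. Thus $\varphi$ is admissible in \eqref{defH}.
\end{proof}

\section{Locally periodic case}\label{Loc}

We now prove Theorem~\ref{main}. It is convenient to write, with $\xi=x/\ve$,
\begin{equation}\label{Kz}
\mathcal K_\ve v(x)=\int_{\{z\,|\,x-\ve z\in\Omega\}}J(z)\,\kappa(x,x-\ve z,\xi,\xi-z)\,v(x-\ve z)\,dz .
\end{equation}

\subsection{Lower bound}

Fix $\lambda<-\Lambda$ and take $\Phi$ from Proposition~\ref{classical}(i). By \eqref{defH}, for each $x'\in\overline\Omega$ there is a positive $\varphi\in C(\mathbb T^d)$ such that
\begin{equation}\label{strict}
T_{\nabla\Phi(x),x}\varphi<\bigl(a(x,\cdot)-\lambda\bigr)\varphi\quad\text{on }\mathbb T^d
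\end{equation}
for $x=x'$, and hence, by continuity, for all $x$ in a neighborhood of $x'$. Cover $\overline\Omega$ by finitely many such neighborhoods. Let $\varphi_j$ be the corresponding functions, let $\theta_j$ be a subordinate continuous partition of unity, and put $\psi(x,\xi)=\sum_j\theta_j(x)\varphi_j(\xi)$. Since \eqref{strict} is linear in $\varphi$, it holds with $\varphi=\psi(x,\cdot)$ for every $x\in\overline\Omega$. By compactness, its two sides then differ by at least some $\delta>0$.

Take $v(x)=e^{-\Phi(x)/\ve}\psi(x,x/\ve)$ in \eqref{Kz}. The integrand of $e^{\Phi(x)/\ve}\mathcal K_\ve v(x)$ is
\[
J(z)\,e^{(\Phi(x)-\Phi(x-\ve z))/\ve}\,\kappa(x,x-\ve z,\xi,\xi-z)\,\psi(x-\ve z,\xi-z).
\]
It is dominated by the integrable function $CJ(z)e^{C|z|}$. Uniformly in $x$ and in bounded $z$, it differs by $o(1)$ from the nonnegative integrand of $T_{\nabla\Phi(x),x}[\psi(x,\cdot)](\xi)$. Consequently, uniformly in $x\in\Omega$,
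\[
e^{\Phi(x)/\ve}\mathcal K_\ve v(x)\le T_{\nabla\Phi(x),x}[\psi(x,\cdot)](\xi)+o(1)\le\bigl(a(x,\xi)-\lambda\bigr)\psi(x,\xi)-\delta+o(1).
\]
So $v$ is admissible in \eqref{deflambda} for small $\ve$, and $\lambda_\ve\ge\lambda$. This shows that $\liminf_{\ve\to0}\lambda_\ve\ge-\Lambda$.

\subsection{Upper bound}

Fix $\lambda<\limsup_{\ve\to0}\lambda_\ve$. We have to show that $\lambda\le-\Lambda$. By \eqref{deflambda}, $\lambda_\ve\le\inf_\Omega a(x,x/\ve)$, and this infimum tends to the minimum of $a$ over $\overline\Omega\times\mathbb T^d$. Hence $\lambda<\min a$. Also, along a sequence $\ve\to0$ there are positive functions $v_\ve\in C(\overline\Omega)$ with
\begin{equation}\label{super}
\mathcal K_\ve v_\ve\le\bigl(a(x,x/\ve)-\lambda\bigr)v_\ve\quad\text{in }\Omega .
\end{equation}
Choose $r>0$ such that $J>0$ on $\overline{B_{2r}}$, and $\omega\in C_0^\infty(B_r)$ with $\omega\ge0$ and $\int\omega=1$. On the set $\Omega_\ve=\{x\in\Omega\,|\,{\rm dist}(x,\partial\Omega)>r\ve\}$ define
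\[
\bar v_\ve(x)=\int_{B_r}\omega(z)v_\ve(x-\ve z)\,dz,\qquad W_\ve=-\ve\log\bar v_\ve .
\]

\begin{lem}\label{gradient}
The inequalities $\bar v_\ve\le Cv_\ve$ and $|\nabla W_\ve|\le C$ hold in $\Omega_\ve$.
\end{lem}

\begin{proof}
Let $x\in\Omega_\ve$. Apply \eqref{super} at an arbitrary point of $B_{r\ve}(x)$, keeping only the integral over this ball, where the kernel of $\mathcal K_\ve$ is at least $c\ve^{-d}$. We get
\begin{equation}\label{harnack}
\frac1{\ve^d}\int_{B_{r\ve}(x)}v_\ve\,dy\le C\inf_{B_{r\ve}(x)}v_\ve .
\end{equation}
Both $\bar v_\ve(x)$ and $\ve|\nabla\bar v_\ve(x)|$ are bounded by a constant times the left-hand side. The infimum on the right exceeds neither $v_\ve(x)$ nor $\bar v_\ve(x)$. Hence $\bar v_\ve\le Cv_\ve$ and $\ve|\nabla\bar v_\ve|\le C\bar v_\ve$.
\end{proof}

Multiply $v_\ve$ by a constant so that $W_\ve$ vanishes at a fixed point of $\Omega$. Since $\Omega$ is connected, the Arzel\`a--Ascoli theorem gives a subsequence along which $W_\ve\to W$ locally uniformly in $\Omega$. By Proposition~\ref{classical}(ii), it is enough to check that $W$ is a subsolution of $-H(\nabla W,x)\le-\lambda$.

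Let $\Phi\in C^1(\mathbb R^d)$, and suppose that $W-\Phi$ has a strict maximum over a closed ball $B\subset\Omega$ at its center $x_0$. Put $p=\nabla\Phi(x_0)$. The maximum points of $W_\ve-\Phi$ over $B$ converge to $x_0$. Moving them to nearest points $x_\ve$ of the lattice $\ve\mathbb Z^d$ and using the gradient bound, we obtain $x_\ve\to x_0$ and
\begin{equation}\label{touch}
W_\ve(x)-\Phi(x)\le W_\ve(x_\ve)-\Phi(x_\ve)+C\ve\quad\text{for }x\in B.
\end{equation}
We blow up $v_\ve$ at $x_\ve$ by setting
\[
u_\ve(\xi)=\frac{v_\ve(x_\ve+\ve\xi)}{\bar v_\ve(x_\ve)},\qquad u(\xi)=\liminf_{\ve\to0}u_\ve(\xi),
\]
where the lower limit is taken pointwise along our subsequence. On any bounded set of $\xi$, the function $u_\ve$ is defined for small $\ve$. Let us verify the hypotheses of Lemma~\ref{periodic} for $u$, with $x=x_0$.

Since $x_\ve/\ve\in\mathbb Z^d$, inequality \eqref{super} at the point $x=x_\ve+\ve\xi$ reads
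\[
\int_{\{z\,|\,x-\ve z\in\Omega\}}J(z)\,\kappa(x,x-\ve z,\xi,\xi-z)\,u_\ve(\xi-z)\,dz\le\bigl(a(x,\xi)-\lambda\bigr)u_\ve(\xi).
\]
For fixed $\xi$ we have $x\to x_0\in\Omega$, and $a(x_0,\xi)-\lambda>0$. So Fatou's lemma yields the first inequality in \eqref{frozen}.

Next, by Lemma~\ref{gradient} and \eqref{touch}, for fixed $\xi$ and small $\ve$,
\[
u_\ve(\xi)\ge c\exp\frac{W_\ve(x_\ve)-W_\ve(x_\ve+\ve\xi)}\ve\ge c'\exp\frac{\Phi(x_\ve)-\Phi(x_\ve+\ve\xi)}\ve ,
\]
with $c'>0$ independent of $\xi$ and $\ve$. The right-hand side tends to $c'e^{-p\cdot\xi}$, which gives the second inequality in \eqref{frozen}.

Finally, Fubini's theorem and the gradient bound show that, for each $R>0$ and small $\ve$,
\[
\int_{B_R}u_\ve\,d\xi\le\int_{B_{R+r}}\frac{\bar v_\ve(x_\ve+\ve\xi)}{\bar v_\ve(x_\ve)}\,d\xi\le\int_{B_{R+r}}e^{C|\xi|}\,d\xi .
\]
Thus $u$ is locally integrable, again by Fatou's lemma.

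Lemma~\ref{periodic} now gives $H(\nabla\Phi(x_0),x_0)\ge\lambda$, which is the subsolution property. Therefore $\lambda\le-\Lambda$, and so $\limsup_{\ve\to0}\lambda_\ve\le-\Lambda$. Together with the lower bound, this establishes Theorem~\ref{main}.\qed

\section{Standard properties of the effective problem}\label{Eff}

Nothing in this section is new, and the parameter $\ve$ plays no role in it.

\begin{proof}[Properties of $H$]
Substituting $\varphi=e^w$ in \eqref{defH}, we have
\[
H(p,x)=\sup_{w\in C(\mathbb T^d)}\ \min_{\xi}\Bigl\{a(x,\xi)-\int_{\mathbb R^d}J(z)\kappa(x,x,\xi,\xi-z)e^{p\cdot z+w(\xi-z)-w(\xi)}dz\Bigr\}.
\]
The expression in braces is jointly concave in $(p,w)$, so $H$ is concave in $p$. The choice $w=0$ shows that $H$ is locally bounded from below. Replacing the minimum by the mean over $\xi$ and applying Jensen's inequality, we get
\[
H(p,x)\le\max a-\min\kappa\int_{\mathbb R^d}J(z)e^{p\cdot z}dz\to-\infty\quad\text{as }|p|\to\infty .
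\]
Given $\delta>0$, for sufficiently close $x$ and $x'$ we have $\kappa(x',x',\cdot,\cdot)\le(1+\delta)\kappa(x,x,\cdot,\cdot)$ and $a(x',\cdot)\ge a(x,\cdot)-\delta$. Then \eqref{defH} gives
\[
H(p,x')\ge H(p,x)-\delta\bigl(1+\max a-H(p,x)\bigr),
\]
and likewise with $x$ and $x'$ interchanged. Thus $H$ is continuous in $x$, locally uniformly in $p$. Being finite and concave in $p$, it is jointly continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{classical}]
Let $W\in C(\Omega)$ be a subsolution of $-H(\nabla W,x)\le-\mu$. A viscosity subsolution of a coercive equation is locally Lipschitz and satisfies the inequality almost everywhere, see \cite[Chapter~II]{BCD1997}. Hence $\nabla W$ is bounded, and since $\partial\Omega$ is $C^1$, the function $W$ extends to a Lipschitz function on $\mathbb R^d$.

Choose finitely many nonnegative $\theta_j\in C_0^\infty(\mathbb R^d)$ with $\sum_j\theta_j=1$ on $\overline\Omega$, and vectors $e_j$, such that $B_h(x+he_j)\subset\Omega$ for all $x\in\overline\Omega\cap{\rm supp}\,\theta_j$ and all small $h>0$. Near a boundary point one can take for $e_j$ twice the inner unit normal at that point. Let $W_j(x)$ be the mean value of $W$ over $B_h(x+he_j)$, and put $\Phi_h=\sum_j\theta_jW_j$. This is a compactly supported $C^1$ function, and on $\overline\Omega$
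\[
\nabla\Phi_h=\sum_j\theta_j\nabla W_j+\sum_j(W_j-W)\nabla\theta_j .
\]
The second sum is $O(h)$. The first, evaluated at $x$, is an average of the vectors $\nabla W(y)$ over points $y\in\Omega$ with $|y-x|\le Ch$. By concavity and local uniform continuity of $H$,
\begin{equation}\label{smooth}
\min_{x\in\overline\Omega}H(\nabla\Phi_h(x),x)\ge\mu-o(1)\quad\text{as }h\to0 .
\end{equation}

Now let $W_0$ be a solution of \eqref{HJ}. Taking $W=W_0$ and $\mu=-\Lambda$ in \eqref{smooth} proves (i). For (ii), take $\mu=\lambda$. At a minimum point $x$ of $W_0-\Phi_h$ over $\overline\Omega$ we have $H(\nabla\Phi_h(x),x)\le-\Lambda$, so \eqref{smooth} gives $\lambda\le-\Lambda$.
\end{proof}

\end{document}
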